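\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Integral representations: an elementary proof]
{An elementary proof of the integral representation theorem for
periodic elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the generalized principal eigenvalue, a second order periodic
elliptic equation has a compact analytic family of positive Bloch
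solutions. P.~Kuchment and Y.~Pinchover characterized by their growth
the solutions obtained by applying a hyperfunction to this family, and
Kuchment did the same for distributions. We derive both results from
one estimate. The proof uses an energy inequality and Fourier series.
It needs no Stein theory, no division theorem for smooth functions,
and no interpolation theorem for $A^\infty$ algebras.
\end{abstract}

\subjclass[2020]{Primary 35C15; Secondary 35J15, 35P05, 46F15}
\keywords{Periodic operator, Bloch solution, integral representation,
hyperfunction, distribution}
\maketitle

\section{Introduction}

Solutions of the Helmholtz equation in $\RR^n$ are superpositions of
exponentials indexed by a sphere. The growth of a solution determines
how singular the weight in this superposition can be; see S.~Helgason
\cite{H} and S.~Agmon \cite{A2}. For a periodic elliptic equation
$Pu=0$ with positive generalized principal eigenvalue, the exponentials
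are replaced by positive Bloch solutions $u_\xi$, and the sphere by the
boundary $\Xi$ of a convex body $G$ \cite{A1,LP}. One then asks which
solutions have the form
$$
u(x)=\langle\mu(\xi),u_\xi(x)\rangle .
$$
P.~Kuchment and Y.~Pinchover \cite{KP} answered this for hyperfunctions
$\mu$ on $\Xi$, and Kuchment \cite{K} for distributions. The two
answers make up the main theorem of \cite{K}, which is
Theorem~\ref{T:main} below. We give a new proof of the whole theorem.

The only earlier proofs known to us are the original ones. The
hyperfunction case in \cite{KP} is built on the Floquet theory of
\cite{Kbook}, with its analytic Hilbert bundles over Stein domains. The
distribution case in \cite{K} is a separate argument, carried out with
sections that are smooth up to the boundary of the tube over $G$. It
uses the H\"ormander--\L ojasiewicz division theorem, Bishop's
extension theorem, and the Chaumat--Chollet theorem on $A^\infty$
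interpolation sets.

Two observations let us do without these tools. First, an analytic
function on $\Xi$ can be interpolated by cutting it off at distance
$\delta$ from $\Xi$ and solving one $\db$-equation in the tube over a
neighborhood of $G$ of width about $\delta^2$. This equation is
periodic, so it is solved by integrating Fourier coefficients along
segments. Second, the construction loses only a fixed power of
$\delta$. As a result, the estimate (\ref{E:key}) that makes $\mu$ a
hyperfunction also shows when it is a distribution, and no boundary
regularity has to be studied.

We keep the duality scheme of \cite{Kbook,KP,K}, which goes back to
L.~Ehrenpreis and V.~Palamodov. In particular, the treatment of $u$ as
a functional, the mapping $t$, and the division by the principal
eigenvalue in Lemma~\ref{L:kernel} come from those works.
Lemma~\ref{L:energy} is the classical ground state substitution; it
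gives a quantitative form of \cite[Lemma~15]{KP}. Correcting a cutoff
by a $\db$-equation is a standard device \cite{Ho}, and solving such
equations through the Fourier series of a torus action is also known,
see for instance L.~Lempert \cite{L}. The last step is a version of the
familiar principle that hyperfunctions with polynomial bounds are
distributions. All these steps are proved below. Beyond textbook
analysis and elliptic regularity, we quote only the existence,
simplicity, and analyticity of the principal eigenvalue on a torus.

Section~\ref{S:prelim} sets up the notation and proves the energy
inequality. The theorem is stated and proved in Section~\ref{S:main}.

\section{Notations and preliminary results}\label{S:prelim}

Let
\begin{equation}\label{E:P}
P=-\sum_{i,j=1}^n a_{ij}(x)\partial_i\partial_j
+\sum_{i=1}^n b_i(x)\partial_i+c(x)
\end{equation}
be uniformly elliptic, with real $\ZZ^n$-periodic coefficients and
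$a_{ij}=a_{ji}$. Other lattices reduce to $\ZZ^n$ by a linear change of
variables. We assume that $P$ and its formal transpose $P^*$ both have
the form (\ref{E:P}) with continuous coefficients. This covers the
hypothesis $a_{ij}\in C^2$, $b_i\in C^1$, $c\in C$ of \cite{K}, as well
as the H\"older alternative given there. Solutions are complex valued
functions in $H^2_{\mathrm{loc}}$. By elliptic regularity
\cite[Chapter~9]{GT} they lie in $W^{2,r}_{\mathrm{loc}}$ for every
finite $r$, and we fix $r>\max(n,2)$.

Put $K=[0,1]^n$, $B=[-\pi,\pi]^n$, $\TT^n=\RR^n/\ZZ^n$, and
$X=L^2(K)$, with the bilinear pairing $(f,g)=\int_K fg\dd x$. Points of
$\CC^n$ are written $\zeta=\xi+\ii\eta$. A function of $\zeta$ is
called \emph{periodic} if it is $2\pi\ZZ^n$-periodic in $\eta$.

The operators
$$
P(\zeta)=\ee^{-\zeta\cdot x}P\ee^{\zeta\cdot x},\qquad
P^*(\zeta)=\ee^{\zeta\cdot x}P^*\ee^{-\zeta\cdot x}
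$$
are polynomial in $\zeta$, mutually transposed on $\TT^n$, and Fredholm
of index zero from $H^2(\TT^n)$ to $L^2(\TT^n)$. We use the following
standard consequence of the maximum principle, the Krein--Rutman
theorem \cite{KR}, and analytic perturbation theory
\cite[Chapter~VII]{Ka}. \emph{For real $\xi$, the operators $P(\xi)$
and $P^*(\xi)$ have positive eigenfunctions $p_\xi$ and $q_\xi$ on
$\TT^n$, with a common eigenvalue $\Lambda(\xi)$ that is uniquely
determined and algebraically simple. If $(p_\xi,1)=(p_\xi,q_\xi)=1$,
then $\Lambda(\xi)$ and $p_\xi,q_\xi\in W^{2,r}(\TT^n)$ are real
analytic in $\xi$.}

These functions extend holomorphically to a neighborhood of $\RR^n$.
There $u_\zeta=\ee^{\zeta\cdot x}p_\zeta$ and
$u^*_\zeta=\ee^{-\zeta\cdot x}q_\zeta$ satisfy
\begin{equation}\label{E:bloch}
Pu_\zeta=\Lambda(\zeta)u_\zeta,\qquad
P^*u^*_\zeta=\Lambda(\zeta)u^*_\zeta,\qquad (u^*_\zeta,u_\zeta)=1 .
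\end{equation}
The function $v=u^*_\zeta$ obeys the Floquet condition
\begin{equation}\label{E:floquet}
v(x+\g)=\ee^{-\zeta\cdot\g}v(x),\qquad \g\in\ZZ^n,
\end{equation}
which depends periodically on $\zeta$.

\begin{lemma}\label{L:energy}
Let $\eta\in B$, and let $v\neq0$ satisfy (\ref{E:floquet}) and
$P^*v=\lambda v$. Then
$$
\re\lambda\geq\Lambda(\xi)+c_0|\eta|^2,
$$
where $c_0>0$ is uniform for $\xi$ in a bounded set.
\end{lemma}

\begin{proof}
Put $f=v/u^*_\xi$. By the product rule,
$$
P^*(u^*_\xi|f|^2)=(2\re\lambda-\Lambda(\xi))\,u^*_\xi|f|^2
-2u^*_\xi\sum a_{ij}\partial_if\,\partial_j\bar f .
$$
Pair this with $u_\xi$. Since $|f|^2$ is $\ZZ^n$-periodic, we may move
$P^*$ onto $u_\xi$, and we get
$$
(\re\lambda-\Lambda(\xi))\int_K p_\xi q_\xi|f|^2\dd x
=\int_K p_\xi q_\xi\sum a_{ij}\partial_if\,\partial_j\bar f\dd x .
$$
The frequencies of $f$ lie in $-\eta+2\pi\ZZ^n$, so
$\int_K|\nabla f|^2\geq|\eta|^2\int_K|f|^2$. The claim follows from
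ellipticity and the positivity and continuity of $p_\xi q_\xi$.
\end{proof}

Taking $v=u^*_\zeta$, we find for small $\eta$ that
\begin{equation}\label{E:re}
\re\Lambda(\xi+\ii\eta)\geq\Lambda(\xi)+c_0|\eta|^2 .
\end{equation}
This recovers the geometry known from \cite{A1,LP}. Indeed,
(\ref{E:re}) shows that the Hessian of $\Lambda$ on $\RR^n$ is negative
definite. Also $\Lambda(\xi)(q_\xi,1)=(q_\xi,P(\xi)1)$, and
$P(\xi)1=-\sum a_{ij}\xi_i\xi_j+b\cdot\xi+c$, so
$\Lambda(\xi)\to-\infty$ as $|\xi|\to\infty$. The number
$\Lambda_0=\max_{\RR^n}\Lambda$ is the \emph{generalized principal
eigenvalue}. From now on $\Lambda_0>0$. Then
$$
G=\{\xi\in\RR^n:\Lambda(\xi)\geq0\}
$$
is a compact convex body, and $\nabla\Lambda\neq0$ on its boundary
$\Xi=\{\xi\in\RR^n:\Lambda(\xi)=0\}$.

We will work in the sets
$$
V_\eps=\{\zeta\in\CC^n:\dist(\xi,G)<\eps\},\qquad
U_\delta=\{\zeta\in\CC^n:\dist(\zeta,\Xi)<\delta\}.
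$$
In this notation $\eps$ and $\delta$ are always sufficiently small, and
constants do not depend on them unless this is indicated. There is a
constant $\kappa>0$ such that
\begin{equation}\label{E:lower}
|\Lambda|\geq\kappa\delta^2\quad\text{on }
(U_\delta\setminus U_{\delta/2})\cap V_{\kappa\delta^2}.
\end{equation}
To see this, let $\zeta\in U_\delta\cap V_\eps$ and
$d=\dist(\xi,\Xi)$. If $\xi\in G$, then $\Lambda(\xi)\geq c_1d$ with
$c_1>0$, because $\nabla\Lambda\ne0$ on $\Xi$. If $\xi\notin G$, then
$d<\eps$. In both cases $\Lambda(\xi)\geq c_1d^2-C\eps$. By
(\ref{E:re}),
$\re\Lambda(\zeta)\geq\min(c_0,c_1)\dist(\zeta,\Xi)^2-C\eps$, which
gives (\ref{E:lower}).

Next we replace $P^*$ by a bounded operator on the fixed space $X$.
On a fixed tube $V_{\eps_0}$, Lemma~\ref{L:energy} shows that
$1+P^*(\zeta)$ is injective, hence invertible. For $f\in X$, the
function
$$
R(\zeta)f=\ee^{-\zeta\cdot x}(1+P^*(\zeta))^{-1}\ee^{\zeta\cdot x}f
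$$
is the unique $v\in H^2_{\mathrm{loc}}(\RR^n)$ that satisfies
(\ref{E:floquet}) and solves $(1+P^*)v=f$ on $K$. Thus
$R(\zeta):X\to H^2(K)$ is holomorphic and periodic in $\zeta$, and it
is compact as an operator on $X$. Set
$$
S(\zeta)=I-R(\zeta)=P^*R(\zeta):X\to X,\qquad
\sigma=\frac{\Lambda}{1+\Lambda}.
$$
For $\zeta$ near $\Xi$, (\ref{E:bloch}) gives
\begin{equation}\label{E:S}
S(\zeta)u^*_\zeta=\sigma(\zeta)u^*_\zeta,\qquad
(S(\zeta)f,u_\zeta)=\sigma(\zeta)(f,u_\zeta).
\end{equation}

Finally, a \emph{hyperfunction} on $\Xi$ is a continuous linear
functional on the space $\mathcal A(\Xi)$ of real analytic functions.
This space is the inductive limit of the spaces of bounded holomorphic
functions on neighborhoods of $\Xi$ in its complexification
$\{\Lambda=0\}$. The nearest point projection $\rho$ onto $\Xi$ is real
analytic near $\Xi$, and it continues to a holomorphic map of some
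$U_\delta$ into $\{\Lambda=0\}$. So each $g\in\mathcal A(\Xi)$ has the
holomorphic extension $g\circ\rho$. It follows that a linear functional
$\mu$ on $\mathcal A(\Xi)$ is a hyperfunction exactly when, for every
small $\delta$,
\begin{equation}\label{E:hyper}
|\langle\mu,f|_\Xi\rangle|\leq C_\delta\sup_{U_\delta}|f|
\quad\text{for all $f$ holomorphic in }U_\delta .
\end{equation}

\section{Representation of solutions by hyperfunctions and
distributions}\label{S:main}

Let $H(x)=\max_{\xi\in G}\xi\cdot x$. In the notation of \cite{K}, this
is $h(x/|x|)|x|$.

\begin{theorem}[\cite{K,KP}]\label{T:main}
Let $\Lambda_0>0$, and consider the representation
\begin{equation}\label{E:rep}
u(x)=\langle\mu(\xi),u_\xi(x)\rangle,\qquad x\in\RR^n .
\end{equation}
\begin{enumerate}
\item A function $u$ has this form with a distribution $\mu$ on $\Xi$
if and only if $Pu=0$ and, for some $C$ and $N$,
\begin{equation}\label{E:poly}
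|u(x)|\leq C(1+|x|)^N\ee^{H(x)} .
\end{equation}
\item A function $u$ has this form with a hyperfunction $\mu$ on $\Xi$
if and only if $Pu=0$ and, for every $\eps>0$,
\begin{equation}\label{E:subexp}
|u(x)|\leq C_\eps\,\ee^{H(x)+\eps|x|} .
\end{equation}
\end{enumerate}
\end{theorem}

Any other analytic normalization of $u_\xi$ differs from ours by a
nonvanishing analytic factor, which can be absorbed in $\mu$.

\medskip
\noindent\emph{Proof.}
Suppose first that (\ref{E:rep}) holds with a hyperfunction $\mu$; this
includes the case of a distribution. For each ball $D$, the function
$\xi\mapsto u_\xi$ is analytic with values in the reflexive space
$W^{2,r}(D)$. Hence $u\in W^{2,r}(D)$, and $\mu$ commutes with bounded
linear maps of that space. In particular, $Pu=0$ and
\begin{equation}\label{E:fubini}
\int\varphi(x)\langle\mu,u_\xi(x)\rangle\dd x
=\Big\langle\mu,\int\varphi u_\xi\dd x\Big\rangle,
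\qquad\varphi\in C_c^\infty(\RR^n).
\end{equation}
On $U_\delta$ we have $|u_\zeta(x)|\leq C\ee^{H(x)+\delta|x|}$, so
(\ref{E:hyper}) gives (\ref{E:subexp}). The $C^N(\Xi)$ norm of
$\xi\mapsto u_\xi(x)$ is at most $C(1+|x|)^N\ee^{H(x)}$, so a
distribution of order $N$ gives (\ref{E:poly}).

Now let $u$ be a solution satisfying (\ref{E:subexp}). Since $H$ is
Lipschitz,
$$
A(\eps)=\sum_{\g\in\ZZ^n}\|u\|_{L^2(K+\g)}\,\ee^{-H(\g)-\eps|\g|}
$$
is finite for every $\eps>0$. If (\ref{E:poly}) holds, where we may
take $N$ to be a positive integer, then $A(\eps)=O(\eps^{-N-n})$.

Let $\OO$ be the space of periodic holomorphic $X$-valued functions,
each defined on some tube $V_\eps$. Such a function is bounded on every
smaller tube. It has the expansion
$$
\Phi(\zeta)=\sum_{\g\in\ZZ^n}\Phi_\g\ee^{\zeta\cdot\g},\qquad
\Phi_\g=\frac1{(2\pi)^n}\int_B\Phi(\zeta)\ee^{-\zeta\cdot\g}\dd\eta ,
$$
where the integral does not depend on $\xi$. Optimizing in $\xi$ gives
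\begin{equation}\label{E:coeff}
\|\Phi_\g\|\leq\ee^{-H(\g)-\eps|\g|}\sup_{V_\eps}\|\Phi\| .
\end{equation}
Define $\check\Phi$ on $\RR^n$ by $\check\Phi(x+\g)=\Phi_\g(x)$ for
$x\in K$; this is the inverse Floquet transform. Equivalently,
$\check\Phi$ is obtained by extending $\Phi(\zeta)$ from $K$ to $\RR^n$
by (\ref{E:floquet}) and averaging over $\eta\in B$. We define linear
maps $L:\OO\to\CC$ and $t:\OO\to\mathcal A(\Xi)$ by
$$
L(\Phi)=\int_{\RR^n}u\,\check\Phi\dd x,\qquad
t\Phi(\xi)=(\Phi(\xi),u_\xi).
$$
By (\ref{E:coeff}),
\begin{equation}\label{E:L}
|L(\Phi)|\leq A(\eps)\sup_{V_\eps}\|\Phi\| .
\end{equation}
The functional $\mu$ will be defined by
$\langle\mu,t\Phi\rangle=L(\Phi)$. We first check that this is
consistent.

\begin{lemma}\label{L:kernel}
If $\Phi\in\OO$ and $t\Phi=0$, then $L(\Phi)=0$.
\end{lemma}

\begin{proof}
We claim that $\Phi=SW$ for some $W\in\OO$. The kernel of $S(\zeta)$
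consists of the solutions of $P^*v=0$ that satisfy (\ref{E:floquet}).
By Lemma~\ref{L:energy} and the Fredholm alternative, $S$ is invertible
at every point of $G+\ii\RR^n$ outside $\Xi+2\pi\ii\ZZ^n$. Near these
points we put $W=S^{-1}\Phi$.

Near $\Xi$, consider the projection
$\Pi(\zeta)f=(f,u_\zeta)u^*_\zeta$. It commutes with $S(\zeta)$ by
(\ref{E:S}). At $\xi\in\Xi$ we have $\Pi S=0$ and
$\ker S=\CC u^*_\xi$. Hence $S+\Pi$ is injective there, and therefore
invertible near $\Xi$. The real analytic function $(\Phi(\xi),u_\xi)$
vanishes on $\Xi$. Taking $\Lambda$ as a local coordinate, we see that
its quotient by $\sigma$ is real analytic near $\Xi$, and so is
holomorphic in some $U_\delta$. Thus
$$
W=(S+\Pi)^{-1}(I-\Pi)\Phi+\frac{(\Phi,u_\zeta)}{\sigma}\,u^*_\zeta
$$
is holomorphic in $U_\delta$, and $SW=(I-\Pi)\Phi+\Pi\Phi=\Phi$. The
two definitions of $W$ agree wherever $S$ is invertible. By periodicity
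and compactness they define $W\in\OO$, as claimed.

Let $v$ be the inverse Floquet transform of $RW$. It is the average
over $\eta\in B$ of the functions
$R(\zeta)W(\zeta)\in H^2_{\mathrm{loc}}(\RR^n)$. Hence
$v\in H^2_{\mathrm{loc}}(\RR^n)$, and $P^*v=\check\Phi$ because
$P^*RW=\Phi$. Estimate (\ref{E:coeff}), applied in $H^2(K)$, gives
$\|v\|_{H^2(K+\g)}\leq C\ee^{-H(\g)-\eps|\g|}$ for some $\eps>0$. Take
$\psi\in C_c^\infty(\RR^n)$ equal to $1$ near the origin. Since
$A(\eps)<\infty$, dominated convergence and the equation $Pu=0$ yield
\[
L(\Phi)=\int u\,P^*v\dd x
=\lim_{s\to\infty}\int u\,P^*\big(\psi(x/s)v\big)\dd x=0 . \qedhere
\]
\end{proof}

To show that $t$ is onto, we solve a $\db$-equation. Write
$\db_j=\frac12(\partial_{\xi_j}+\ii\partial_{\eta_j})$.

\begin{lemma}\label{L:dbar}
Let $\alpha_1,\dots,\alpha_n:V_\eps\to X$ be smooth and periodic, with
$\db_j\alpha_k=\db_k\alpha_j$. Suppose that
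$\|\partial_\eta^\beta\alpha_j\|\leq m$ for $|\beta|\leq n+2$. Then
there is a periodic $C^1$ function $w:V_\eps\to X$ with
$\db_jw=\alpha_j$ and $\|w\|\leq Cm$, where $C$ depends only on $G$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\RR^n$ be the base of $V_\eps$, a bounded convex set.
Fourier expansion in $\eta$ gives
\begin{equation}\label{E:alpha}
\alpha_j=\sum_{\g\in\ZZ^n}\alpha_{j,\g}(\xi)\ee^{\zeta\cdot\g},\qquad
\|\alpha_{j,\g}(\xi)\|\leq
\frac{Cm\,\ee^{-\xi\cdot\g}}{(1+|\g|)^{n+2}} .
\end{equation}
On the coefficients, $\db_j$ acts as $\frac12\partial_{\xi_j}$. So the
form $2\sum_j\alpha_{j,\g}\dd\xi_j$ is closed and bounded on $\Omega$,
and it has a Lipschitz primitive $w_\g$. Choose the primitive that
vanishes at a point $\xi_\g\in\overline\Omega$ where $\xi\cdot\g$ is
largest. For $\xi'$ on the segment from $\xi$ to $\xi_\g$ we have
$\ee^{-\xi'\cdot\g}\leq\ee^{-\xi\cdot\g}$. Integrating along this
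segment, we see that $w_\g(\xi)$ also obeys the bound in
(\ref{E:alpha}), with a larger $C$. The series
$w=\sum_\g w_\g(\xi)\ee^{\zeta\cdot\g}$ therefore converges uniformly
together with its first derivatives, and its sum has the required
properties.
\end{proof}

\begin{lemma}\label{L:onto}
Let $f$ be a bounded holomorphic function on $U_\delta$, and let
$\eps=\kappa\delta^2$. There is $\Phi\in\OO$, defined on $V_\eps$, such
that
$$
t\Phi=f|_\Xi,\qquad
\sup_{V_\eps}\|\Phi\|\leq C\delta^{-2n-7}\sup_{U_\delta}|f| .
$$
\end{lemma}

\begin{proof}
We may assume $\sup|f|=1$. Choose $\chi\in C_c^\infty(U_{3\delta/4})$
equal to $1$ on $U_{2\delta/3}$, whose derivatives of order $l$ are
$O(\delta^{-l})$. On $U_\delta\cap V_\eps$ put
$$
F=f(\zeta)u^*_\zeta,\qquad
\alpha_j=\db_j\Big(\frac{\chi-1}{\sigma}\,F\Big)
=\frac{\db_j\chi}{\sigma}\,F .
$$
By (\ref{E:lower}), the function $(\chi-1)/\sigma$, taken to be zero on
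$U_{2\delta/3}$, is smooth there. Hence
$\db_j\alpha_k=\db_k\alpha_j$. Extend $\chi F$ and $\alpha_j$ to
$V_\eps$ periodically, setting them equal to zero outside the disjoint
translates of $U_\delta$.

Recall that $1/\sigma=1+1/\Lambda$. By (\ref{E:lower}) and Cauchy's
inequalities for $F$, we have $\|\alpha_j\|\leq C\delta^{-3}$, and each
differentiation costs at most a factor $C\delta^{-2}$. So
Lemma~\ref{L:dbar} applies with $m=C\delta^{-2n-7}$. With the resulting
$w$, put
$$
\Phi=\chi F-Sw .
$$
This function satisfies the stated bound. The first identity in
(\ref{E:S}) gives $\db_j\Phi=F\,\db_j\chi-S\alpha_j=0$, so
$\Phi\in\OO$. The second gives $t\Phi=f|_\Xi$, since $\sigma=0$ and
$\chi=1$ on $\Xi$.
\end{proof}

We return to the theorem. By Lemmas \ref{L:kernel} and \ref{L:onto},
the rule $\langle\mu,t\Phi\rangle=L(\Phi)$ defines a linear functional
on all of $\mathcal A(\Xi)$. By (\ref{E:L}), it satisfies
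\begin{equation}\label{E:key}
|\langle\mu,f|_\Xi\rangle|\leq
C\delta^{-2n-7}A(\kappa\delta^2)\sup_{U_\delta}|f|
\end{equation}
for all $f$ holomorphic in $U_\delta$. Thus $\mu$ is a hyperfunction.
Given $\varphi\in C_c^\infty(\RR^n)$, consider the finite sum
$\Phi(\zeta)=\sum_\g\varphi(\cdot+\g)|_K\,\ee^{\zeta\cdot\g}$. Then
$\check\Phi=\varphi$. Also $t\Phi(\xi)=\int\varphi u_\xi\dd x$, because
$u_\xi(x+\g)=\ee^{\xi\cdot\g}u_\xi(x)$. Therefore
$$
\int u\varphi\dd x=L(\Phi)
=\Big\langle\mu,\int\varphi u_\xi\dd x\Big\rangle .
$$
In view of (\ref{E:fubini}), this is (\ref{E:rep}). The second
statement is proved.

Suppose finally that (\ref{E:poly}) holds. Then (\ref{E:key}) becomes
\begin{equation}\label{E:power}
|\langle\mu,f|_\Xi\rangle|\leq C\delta^{-M}\sup_{U_\delta}|f|,
\qquad M=2N+4n+7 .
\end{equation}
We show that this makes $\mu$ a distribution. For $k\in\RR^n$ we have
$|\ee^{\ii k\cdot\zeta}|\leq\ee^{\delta|k|}$ on $U_\delta$. Taking
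$\delta$ to be a small multiple of $(1+|k|)^{-1}$, we get
$$
|\langle\mu,\ee^{\ii k\cdot\xi}\rangle|\leq C(1+|k|)^M .
$$
Fix $\theta\in C_c^\infty(\RR^n)$, equal to $1$ near $\Xi$ and
supported where $\rho$ is analytic. For $g\in\mathcal A(\Xi)$, expand
$\theta\cdot(g\circ\rho)$ in a Fourier series
$\sum_kg_k\ee^{\ii k\cdot\xi}$ on a fixed open cube containing the
support of $\theta$. Here $k$ runs over a lattice, and
$$
|g_k|\leq C_l(1+|k|)^{-l}\|g\|_{C^l(\Xi)}\quad\text{for every }l .
$$

To see that $\mu$ can be applied term by term, consider the remainder
$$
f_\delta(\zeta)=g(\rho(\zeta))
-\sum_{|k|\leq1/\delta}g_k\ee^{\ii k\cdot\zeta},
$$
which is holomorphic in $U_\delta$ for small $\delta$. On $\Xi$, its
derivatives of order at most $M$ are tails of rapidly convergent
series, so they are $O(\delta^{M+1})$. On $U_\delta$, its derivatives
of order $M+1$ are bounded uniformly in $\delta$, since
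$|\ee^{\ii k\cdot\zeta}|\leq\ee$ in every term. Taylor's formula at the
nearest point of $\Xi$ gives
$\sup_{U_\delta}|f_\delta|=O(\delta^{M+1})$. By (\ref{E:power}),
$\langle\mu,f_\delta|_\Xi\rangle\to0$ as $\delta\to0$. Consequently,
$$
|\langle\mu,g\rangle|\leq C\sum_k|g_k|(1+|k|)^M
\leq C\|g\|_{C^{M+n+1}(\Xi)},
$$
with $C$ independent of $g$. By the Hahn--Banach theorem, $\mu$ extends
to a distribution on $\Xi$. Formula (\ref{E:rep}) still holds, since
$u_\xi(x)$ is analytic in $\xi$. This proves the first statement.
\qed

\end{document}
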